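\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title[Sharp convergence in an oscillatory obstacle problem]{Sharp convergence of the bulk free boundary in an oscillatory obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

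\begin{document}

\begin{abstract}
Abedin and Feldman proved that the bulk free boundary of an oscillatory obstacle problem converges at a rate given by a minimal length scale, provided that the limiting free boundary is regular. We compute the leading term of the error, which is an explicit outward displacement, and we find the exact rate of convergence of the contact set for every power-law amplitude of the oscillations. We then drop the regularity assumption. In domains with connected boundary, convergence holds for all obstacles if and only if the minimal length scale is much larger than the period. We bound the error from both sides and show that it can decay arbitrarily slowly.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth bounded domain $U\subset\R^n$, $n\ge2$, and an obstacle $\varphi_0\in C^{2,\alpha}_{\rm loc}(U)\cap C(\overline U)$ such that $\max\varphi_0>0$, $\varphi_0<0$ on $\partial U$, and
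\[
\lambda\le f:=-\Delta\varphi_0\le\lambda^{-1}
\]
for some $\lambda\in(0,1]$. Let $\psi:\R^n\to[-1,0]$ be continuous, $\Z^n$-periodic and nonconstant, with $\max\psi=0$. Given $p\in\R$, set
\[
\psi_\e(x):=\e^p\psi(x/\e),\qquad \varphi_\e:=\varphi_0+\psi_\e .
\]
We write $u_0$ and $u_\e$ for the least superharmonic functions that are nonnegative on $\partial U$ and lie above $\varphi_0$ and $\varphi_\e$, respectively. Their contact sets are $\Lambda_0:=\{u_0=\varphi_0\}$ and $\Lambda_\e:=\{u_\e=\varphi_\e\}$, and their free boundaries are $\Gamma_0:=\partial\Lambda_0$ and $\Gamma_\e:=\partial\Lambda_\e$. We also put
\[
\Omega_0:=U\setminus\Lambda_0,\qquad w_0:=u_0-\varphi_0,\qquad w_\e:=u_\e-\varphi_0 .
\]
The points of $\Pi_\e:=\{\psi_\e=0\}$ will be called \emph{peaks}.

This model of a membrane on a rough surface was studied by Abedin and Feldman \cite{AF}. For $\mu>0$ they introduced the corrector $\chi_\mu$, the least periodic function with $\Delta\chi_\mu\le\mu$ and $\chi_\mu\ge\psi$. Its height and the \emph{minimal length scale} are
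\[
\E(\mu):=-\min\chi_\mu,\qquad \rr=\rr(\e):=\big(\e^p\E(\lambda^{-1}\e^{2-p})\big)^{1/2}.
\]
As in \cite{AF}, we always assume that $\rr(\e)\to0$. The set $\Lambda_\e$ may break into small pieces near the peaks. For this reason they defined the \emph{bulk contact set} $\tilde\Lambda_\e$ as the union of the closed cubes of the lattice $4(2n/\lambda)^{1/2}\rr\,\Z^n$ that meet $\Lambda_\e$, and the \emph{bulk free boundary} as $\tilde\Gamma_\e:=\partial\tilde\Lambda_\e$. Their main theorem states that if every point of $\Gamma_0$ is regular, then
\begin{equation}\label{AF}
d_H(\Lambda_0,\tilde\Lambda_\e)+d_H(\Gamma_0,\tilde\Gamma_\e)\le C\rr .
\end{equation}
They conjectured that $\rr$ is the correct scale for the contact set, and that the corrector gives the leading behavior of $w_\e$ there \cite[Remark 3.4]{AF}.

Our aim is to find the true size of the error, and to decide what remains of \eqref{AF} when $\Gamma_0$ has singular points. To see below the scale $\rr$ we need a finer mesh and a first-order correction.

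\begin{definition}
Let $\hat\Lambda_\e$ be the union of the closed cubes of the lattice $\e\Z^n$ that meet $\Lambda_\e$, and let $\hat\Gamma_\e:=\partial\hat\Lambda_\e$. The \emph{displacement} is the function
\[
\delta_\e(x):=\frac1{f(x)}\left(2\e^p\int_0^{f(x)}\E(s\e^{2-p})\,ds\right)^{1/2}.
\]
\end{definition}

We will see that $\sqrt\lambda\,\rr\le\delta_\e\le\sqrt{2/\lambda}\,\rr$. Let $d$ be the signed distance to $\Gamma_0$, positive in $\Omega_0$. Here and below, $\e$ is assumed to be sufficiently small and constants are independent of $\e$.

\begin{theorem}\label{t.position}
Suppose that every point of $\Gamma_0$ is regular. There are $\gamma\in(0,1)$ and $C$ such that, with $\ee:=\e+\rr^{1+\gamma}$,
\begin{equation}\label{inclusions}
\Pi_\e\cap\{d\le\delta_\e-C\ee\}\ \subset\ \Lambda_\e\ \subset\ \{d\le\delta_\e+C\ee\}.
\end{equation}
Consequently
\[
d_H\big(\hat\Gamma_\e,\{d=\delta_\e\}\big)\le C\ee\qquad\text{and}\qquad
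\Big|d_H(\Lambda_0,\Lambda_\e)-\max_{\Gamma_0}\delta_\e\Big|\le C\ee .
\]
If $\varphi_0$ is smooth, any $\gamma<1$ is allowed.
\end{theorem}

For instance, let $n=2$ and $p<2$, and let $\psi\in C^2$ have a single nondegenerate maximum in each cell. Then $\hat\Gamma_\e$ is within $O(\e)$ of the parallel curve to $\Gamma_0$ at distance
\[
\e\sqrt{(2-p)|\log\e|/(4\pi)},
\]
a number that depends on neither $\varphi_0$ nor $\psi$; see Example \ref{ex.plane}.

The next result confirms that $\rr$ is the correct scale when $p\le2$. For $p>2$ the convergence is faster than $\rr\asymp\e^{p/2}$.

\begin{theorem}\label{t.rate}
Suppose that every point of $\Gamma_0$ is regular and that $\psi\in C^2$. Then
\[
d_H(\Lambda_0,\Lambda_\e)\asymp\min\Big\{\rr,\frac{\rr^2}\e\Big\}\asymp
\begin{cases}\rr&\text{if }p\le2,\\ \e^{p-1}&\text{if }p>2.\end{cases}
\]
If $p>2$, we also have $d_H(\Gamma_0,\Gamma_\e)\le C\e^{p-1}$.
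\end{theorem}

We now allow $\Gamma_0$ to be singular. The growth of $w_0$ away from $\Lambda_0$ is measured by
\[
\omega(r):=\max\{\dist(x,\Lambda_0):w_0(x)\le r^2\}.
\]
This modulus always tends to zero with $r$, and $\omega(r)\le Cr$ in the regular case.

\begin{theorem}\label{t.singular}
Let $\partial U$ be connected, with no assumption on $\Gamma_0$. Let $\mathcal D_\e$ be any of the distances $d_H(\Lambda_0,\Lambda_\e)$, $d_H(\Lambda_0,\tilde\Lambda_\e)$, $d_H(\Gamma_0,\tilde\Gamma_\e)$. Then
\begin{equation}\label{twosided}
\omega(\e)-C\sss\le\mathcal D_\e\le\omega(\rr)+C\sss,\qquad \sss:=\rr+\e/\rr .
\end{equation}
If $f$ is Lipschitz, there is $C_*$ such that \eqref{twosided} holds with
\[
\sss:=\begin{cases}\rr&\text{if }\rr\ge C_*\e^{3/4},\\ \e^2/\rr^2&\text{otherwise.}\end{cases}
\]
For Lipschitz $f$ we also have $|\Lambda_0\triangle\tilde\Lambda_\e|\le C\rr$, whether or not $\partial U$ is connected.
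\end{theorem}

\begin{theorem}\label{t.dichotomy}
For given $\psi$ and $p$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $p<2$ and the set $\{\psi=0\}$ has zero capacity.
\item $\rr(\e)/\e\to\infty$.
\item $d_H(\Gamma_0,\tilde\Gamma_\e)\to0$ for all $U$ and $\varphi_0$ as above with $\partial U$ connected.
\end{enumerate}
When these hold, for every function $\theta(\e)\to0$ there is a smooth obstacle, on a domain with connected boundary, for which $d_H(\Gamma_0,\tilde\Gamma_\e)\ge\theta(\e)$ for all small $\e$.
\end{theorem}

\begin{remark}
Thus \eqref{AF} is false without a hypothesis on $w_0$. Slow convergence is exceptional, however. For Lipschitz $f$ and almost every small $t$, the obstacle $\varphi_0+t$ satisfies $\omega(r)=O(r^\theta)$ for all $\theta<2/(n+1)$; see Proposition \ref{p.generic}. We do not claim that this exponent, the term $\rr^{1+\gamma}$ in $\ee$, or the term $\sss$ is optimal.
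\end{remark}

The main tool is an effective semilinear equation. Together with the corrector, its solution describes $w_\e$ up to a uniform error $O(\e\rr)$, with no assumption on $\Gamma_0$ (Theorem \ref{t.effective}). This proves a precise form of the expansion proposed in \cite{AF}.

\subsection{Literature}
The closest work is \cite{AF}, from which we take the setting, the corrector and the bounds \eqref{basic} below. Qualitative convergence of coincidence sets under homogenization was obtained by Codegone and Rodrigues \cite{CR}. Aleksanyan and Kuusi \cite{AK} proved quantitative results for oscillating coefficients, with an obstacle adapted to the operator.

It is classical that oscillating obstacles of critical capacity produce a semilinear term in the limit; see \cite{CC,DML,AP,CM,CL} and, more recently, \cite{KLLY}. Our effective equation has the same origin. Here the nonlinearity depends on $\e$ and becomes a stiff penalization, so we need an error estimate that is small compared with the depth $\rr^2$ of its transition layer.

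Stability of regular free boundaries under strong perturbations of the obstacle was studied by Blank \cite{Bl} and by Serfaty and Serra \cite{SS}. Our upper bound for $p>2$ is a linear stability estimate of this kind, applied at the scale of the period. In Section \ref{s.singular}, the use of the equation for $\nabla w_0$ to estimate the measure of $\{0<w_0\le r^2\}$ goes back to Caffarelli \cite{C81}. The idea of prescribing singular points by means of a smooth obstacle is due to Schaeffer \cite{Sch}. For constant $f$, singular points are generically absent when $n\le4$ \cite{FRS}, and the preprints \cite{Kim,Hu} treat $n=5,6$. We do not use these results.

\section{The Corrector and its Mean Height}\label{s.corrector}

This section collects the properties of the cell problem that determine the effective equation. Put $\ell:=\sqrt n\,\e$, so that every point is within $\ell/2$ of a peak. For $s>0$ define
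\[
X_s(x):=\e^p\chi_{s\e^{2-p}}(x/\e),\qquad E(s):=-\fint_{[0,\e]^n}X_s,
\]
and set $X_0:=0$, $E(0):=0$. The function $X_s$ is continuous. The measure $\nu_s:=s-\Delta X_s$ is nonnegative and periodic, has mean density $s$, and is supported in $\{X_s=\psi_\e\}$.

\begin{lemma}\label{l.corrector}
We have
\begin{equation}\label{flat}
X_s\ge-E(s)-Cs\e^2,\qquad \fint_{[0,\e]^n}|X_s+E(s)|\le Cs\e^2 .
\end{equation}
In particular $0\le\e^p\E(s\e^{2-p})-E(s)\le Cs\e^2$. The function $E$ is continuous, concave and nondecreasing. The function $\E$ is positive and nondecreasing, $\E(0+)=0$, and $\E(\mu)/\mu$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $G$ be the mean zero Green's function of the torus, $\Delta G=1-\delta_0$. It is integrable and bounded below. Since $\mu-\Delta\chi_\mu$ is a nonnegative measure of mass $\mu$, and
\[
\chi_\mu-\fint\chi_\mu=G*(\mu-\Delta\chi_\mu),
\]
we obtain \eqref{flat} by scaling.

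A convex combination of correctors is admissible for the same combination of the parameters. Hence $\mu\mapsto\chi_\mu(y)$ is convex and nonincreasing on $[0,\infty)$, with $\chi_0=0$. This gives the concavity and monotonicity statements. As $\mu\to0$, $\chi_\mu$ differs from its mean by $o(1)$ in $L^1$, and it lies above $\psi$. Since $\psi$ is continuous with maximum $0$, the mean tends to $0$. Thus $E(0+)=\E(0+)=0$. Finally $\chi_\mu\not\equiv0$, because $\Delta\chi_\mu=\mu$ in $\{\chi_\mu>\psi\}$.
\end{proof}

It follows that $\lambda s\rr^2\le\e^p\E(s\e^{2-p})\le\rr^2$ for $0<s\le\lambda^{-1}$. Therefore
\begin{equation}\label{deltabounds}
\sqrt\lambda\,\rr\le\delta_\e\le\sqrt{2/\lambda}\,\rr,\qquad |\delta_\e(x)-\delta_\e(y)|\le C\rr\,|f(x)-f(y)| .
\end{equation}
It also follows that $\rr\ge c\e$ if $p\le2$, that $\rr\asymp\e^{p/2}$ if $p\ge2$, and that changing $\lambda$ changes $\rr$ by a bounded factor.

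\begin{lemma}\label{l.capacity}
If $p<2$ and $\{\psi=0\}$ has zero capacity, then $\rr/\e\to\infty$. Otherwise $\rr/\e$ is bounded.
\end{lemma}

\begin{proof}
We may assume $p<2$. By monotonicity, it suffices to show that $\E(\mu)/\mu$ is bounded exactly when $\{\psi=0\}$ has positive capacity. The probability measure $1-\Delta\chi_\mu/\mu$ on the torus is supported in $\{\psi\ge-\E(\mu)\}$, and its potential is at most $\E(\mu)/\mu$. If this ratio is bounded, a weak limit is a probability measure on $\{\psi=0\}$ with bounded potential, so the capacity is positive. Conversely, a compact set of positive capacity carries a probability measure with continuous potential $g$. Comparison off $\{\psi=0\}$ gives $\chi_\mu\ge\mu(g-\max g)$.
\end{proof}

\begin{example}\label{ex.plane}
Let $n=2$ and $-C|y|^2\le\psi(y)\le-c|y|^2$ on $[-\frac12,\frac12]^2$. In this cell $G=-\frac1{2\pi}\log|y|+O(1)$. Put $A:=\frac\mu{4\pi}\log\frac1\mu$. For large $C'$, the function $\min\{0,\mu G-A+C'\mu\}$ lies above $\psi$, and hence above $\chi_\mu$. On the other hand, as in \cite[Theorem 2.1]{AF}, $\mu G-A-C'\mu$ is a lower barrier for $\chi_\mu$ outside $B_{\sqrt\mu}$, while $\chi_\mu\ge\psi\ge-C\mu$ inside. Thus $\E(\mu)=A+O(\mu)$. For $p<2$ we get
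\[
\delta_\e^2=\frac{2-p}{4\pi}\,\e^2|\log\e|+O(\e^2),\qquad \ee=O(\e).
\]
\end{example}

Most of our work concerns the regime
\begin{equation}\label{regime}
\rr\ge C_0\e,
\end{equation}
where $C_0$ is a large constant that may be increased finitely many times. Define
\[
F(s):=E(s)+\e^2s,\qquad \beta:=F^{-1}\ \text{on }[0,\infty),\qquad \beta:=0\ \text{on }(-\infty,0].
\]
The function $\beta$ is convex, nondecreasing and Lipschitz. Under \eqref{regime},
\begin{equation}\label{Fbounds}
\tfrac\lambda2\,s\rr^2\le E(s)\le F(s)\le2\rr^2\qquad\text{for }0\le s\le\lambda^{-1}.
\end{equation}
Convexity lets us trade a relative error in $\beta$ for a shift of its argument: for $y\le4\rr^2$ and $\theta\in[0,1]$,
\begin{equation}\label{trade}
\beta(y-4\theta\rr^2)\le(1-\theta)\beta(y),\qquad (1+\theta)\beta(y)\le\beta(y+4\theta\rr^2).
\end{equation}

\section{$L^\infty$ Estimates and the Effective Equation}\label{s.effective}

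In this section we make no assumption on $\Gamma_0$. The function $w_\e$ is continuous and satisfies $\Delta w_\e=f-\nu^\e$, where $\nu^\e$ is a nonnegative measure supported in $\Lambda_\e$. By \cite[Lemma 3.1 and Proposition 3.2]{AF},
\begin{equation}\label{basic}
w_\e\ge X_{1/\lambda}\ge-\rr^2,\qquad 0\le w_0-w_\e\le\rr^2 .
\end{equation}
Since $\psi_\e\le w_\e\le w_0$, this gives
\begin{equation}\label{basicsets}
\Pi_\e\cap\Lambda_0\subset\Lambda_\e\subset\{w_0\le\rr^2\}.
\end{equation}
In particular $\Lambda_\e$ stays in a fixed compact subset of $U$.

We will repeatedly use four standard facts about a continuous function $g$.
\begin{enumerate}[label=(F\arabic*)]
\item If $g\ge0$ and $|\Delta g|\le A$ in $B_{2r}(x)$, then $g+r|\nabla g|\le C(g(x)+Ar^2)$ in $B_r(x)$.
\item If $g\ge0$ and $\Delta g\ge-A$ in $B_{2r}(x)$, then $g\le C(\fint_{B_{2r}(x)}g+Ar^2)$ in $B_r(x)$.
\item (Non-degeneracy) If $\Delta g\ge A>0$ in $\{g>0\}$ and $x\in\overline{\{g>0\}}$, then $\sup_{B_r(x)}g\ge g(x)+Ar^2/(2n)$.
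\item (Kato's inequality) If $\Delta g\ge k$ in $\{g>0\}$ with $k$ bounded, then $\Delta g_+\ge k\one_{\{g>0\}}$.
\end{enumerate}
By (F1), $\sqrt{w_0}$ is locally Lipschitz in $U$.

\subsection{The averaged reaction}
Let $\rho_1$ be the convolution of $\one_{[-1/2,1/2]^n}$ with a smooth radial probability density supported in $B_{1/2}$, and let $\rho:=\e^{-n}\rho_1(\cdot/\e)$. Then $\rho$ is supported in $B_\ell$, and $\rho*\nu_s=s$ by periodicity. Define
\[
N:=\rho*\nu^\e .
\]

For $s\ge0$, let $z:=w_\e-X_s$, so that $\nu^\e-\nu_s=f-s-\Delta z$. The measure $\nu^\e$ vanishes in $\{z>0\}$, and $\nu_s$ vanishes in $\{z<0\}$. By (F4),
\begin{equation}\label{kato}
\Delta z_+\ge(f-s)\one_{\{z>0\}},\qquad \Delta z_-\ge(s-f)\one_{\{z<0\}} .
\end{equation}
Inserting each of these in $\Delta z=\Delta z_+-\Delta z_-$ and convolving with $\rho$, we obtain two inequalities of Lewy--Stampacchia type:
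\begin{align}
N-s&\le\rho*\big((f-s)\one_{\{z\le0\}}\big)+(\Delta\rho)*z_-,\label{up}\\
N-s&\ge\rho*\big((f-s)\one_{\{z\ge0\}}\big)-(\Delta\rho)*z_+ .\label{low}
\end{align}
For $s=\lambda^{-1}$ we have $z_-=0$ by \eqref{basic}. Hence
\begin{equation}\label{mass}
0\le N\le\lambda^{-1},\qquad\text{and so}\qquad \nu^\e(B_\e(x))\le C\e^n\ \text{ for all }x .
\end{equation}

Define the averaged height function $v$ by
\[
\Delta v=f-N\ \text{ in }U,\qquad v=-\varphi_0\ \text{ on }\partial U .
\]

\begin{lemma}\label{l.average}
We have $w_\e\ge v-C\e^2$ in $U$, and $|w_\e-v|\le C\e^2$ at points at distance at least $\e$ from $\Lambda_\e$. Moreover $\fint_B|w_\e-v|\le C\e^2$ for every ball $B\subset U$ of radius $8\ell$.
\end{lemma}

\begin{proof}
Write the Green's function of $U$ as $\mathcal G(x-y)-R(x,y)$, where $\mathcal G$ is the fundamental solution. The Hessian $D_y^2R$ is bounded for $x\in U$ and $y$ in a compact subset of $U$. Since $\rho$ is even and $\nu^\e(U)\le C$,
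\[
w_\e-v=k*\nu^\e+O(\e^2),\qquad k:=\e^{2-n}k_1(\cdot/\e),\quad k_1:=\mathcal G-\rho_1*\mathcal G .
\]
The kernel $k_1$ is locally integrable, bounded below, and smooth away from $0$. The odd moments of $\rho_1$ vanish and its second moments form a scalar matrix. As $\mathcal G$ is harmonic away from $0$, Taylor's formula gives $|k_1(y)|\le C|y|^{-n-2}$ for $|y|\ge1$. All three claims follow by summing over cells and using \eqref{mass}.
\end{proof}

The next lemma says that the level of $v$ determines $N$. It is important that the error is relative to $s$.

\begin{lemma}\label{l.local}
There are $C_1$ and $C$ with the following property. Let $B:=B_{8\ell}(x)\subset U$, $0\le s\le2\lambda^{-1}$ and $\eta\ge C_1\e^2$.
\begin{enumerate}[label=(\alph*)]
\item If $v\ge-E(s)+\eta$ in $B$, then $N(x)\le s(1+C\e^2/\eta)$.
\item If $v\le-E(s)-\eta$ in $B$, then $N(x)\ge s(1-C\e^2/\eta)$.
\item If $v\le-C_1\e^2$ in $B$, then every peak in $B_\ell(x)$ belongs to $\Lambda_\e$.
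\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=w_\e-X_s$. In case (a), Lemma \ref{l.average} gives $z\ge\eta/2-|X_s+E(s)|$ in $B$. By \eqref{flat} and Chebyshev's inequality,
\[
|\{z\le0\}\cap B|\le Cs\frac{\e^2}\eta|B|,\qquad \fint_Bz_-\le C\e^2 .
\]
By \eqref{kato} and (F2), $z_-\le C\e^2$ in $B_{4\ell}(x)$. Since $\rho+\e^2|\Delta\rho|\le C\e^{-n}$, both terms on the right of \eqref{up} are at most $Cs\e^2/\eta$ at $x$.

In case (b), \eqref{flat} gives $z\le|w_\e-v|-\eta/2$ in $B$. As before,
\[
|\{z\ge0\}\cap B|\le C\frac{\e^2}\eta|B|,\qquad z_+\le C\e^2\ \text{ in }B_{4\ell}(x).
\]
Thus \eqref{low} yields $N(x)\ge s-C\e^2/\eta$, which is enough if $s\ge\lambda/2$.

If $s<\lambda/2$, then $\Delta z\ge\lambda/2$ in $\{z>0\}$, and $z_+$ is subharmonic. Its average over $B_{4\ell}(x)$ is at most $C\e^4/\eta$, so $z_+\le C\e^2/C_1$ in $B_{2\ell}(x)$. For large $C_1$, (F3) forces $z\le0$ in $B_\ell(x)$. Now \eqref{low} gives $N(x)\ge s$. With $s=0$ the same argument gives $w_\e\le0$ in $B_\ell(x)$, which proves (c).
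\end{proof}

\subsection{The effective equation}
Let $W$ be the solution of
\begin{equation}\label{effective}
\Delta W=f-\beta(-W)\ \text{ in }U,\qquad W=-\varphi_0\ \text{ on }\partial U .
\end{equation}
This equation has a comparison principle, since $\beta$ is nondecreasing. The functions $w_0-F(\lambda^{-1})$ and $w_0$ are a subsolution and a supersolution. Hence $W$ exists and
\begin{equation}\label{Wbounds}
w_0-F(\lambda^{-1})\le W\le w_0 .
\end{equation}

\begin{theorem}\label{t.effective}
Assume \eqref{regime}. Then $|v-W|\le C\e\rr$ in $U$, and
\[
\big|w_\e(x)-W_+(x)-X_{\beta(-W(x))}(x)\big|\le C\e\rr\qquad\text{for all }x\in U .
\]
\end{theorem}

\begin{proof}
By \eqref{basic}, Lemma \ref{l.average} and (F2), we have $|v-w_0|\le C\rr^2$. Applying (F1) to $v+C\rr^2$ at scale $\rr$, we find $C_2$ such that
\begin{equation}\label{osc}
|v-v(x)|\le C_2\e\rr\ \text{ in }B_{8\ell}(x)\qquad\text{whenever }v(x)\le\rr^2 .
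\end{equation}
On $\Lambda_\e$ we have $v\le w_\e+C\e^2\le C\e^2$. After increasing $C_2$, it follows that $v\le C_2\e\rr\le\rr^2$ within distance $\ell$ of $\Lambda_\e$.

We claim that
\begin{equation}\label{pinch}
\beta(-v-C\e\rr)\le N\le\beta(-v+C\e\rr)\qquad\text{in }U .
\end{equation}
For the upper bound we may assume $N(x)>0$, so that $v(x)\le C_2\e\rr$. Put $y:=-v(x)+(C_2+2)\e\rr>0$ and $s:=\beta(y)$. If $s\ge\lambda^{-1}$ we are done by \eqref{mass}. Otherwise $E(s)=y-\e^2s\ge y-\e\rr$, so Lemma \ref{l.local}(a) applies with $\eta=\e\rr$. By \eqref{trade},
\[
N(x)\le(1+C\e/\rr)\beta(y)\le\beta(y+C\e\rr).
\]
For the lower bound put $y:=-v(x)-(C_2+1)\e\rr$, which we may assume to be positive, and $s:=\min\{\beta(y),2\lambda^{-1}\}$. Since $E(s)\le y$, Lemma \ref{l.local}(b) gives $N(x)\ge(1-C\e/\rr)s$. By \eqref{mass} this forces $s=\beta(y)<2\lambda^{-1}$, and \eqref{trade} completes the proof of \eqref{pinch}.

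By \eqref{pinch}, $v-C\e\rr$ is a subsolution and $v+C\e\rr$ is a supersolution of \eqref{effective}. This proves the first estimate.

If $\dist(x,\Lambda_\e)\ge\e$ and $W(x)\ge0$, the second estimate follows from Lemma \ref{l.average}. In the remaining cases $W(x)\le C\e\rr$ and $v(x)\le\rr^2$. Let $s:=\beta(-W(x))$, which is at most $\lambda^{-1}$ by \eqref{Wbounds}. Then $|v+E(s)|\le C\e\rr$ in $B_{8\ell}(x)$. By \eqref{flat} and Lemma \ref{l.average}, the average of $|w_\e-X_s|$ over this ball is at most $C\e\rr$. We conclude by \eqref{kato} and (F2).
\end{proof}

\section{Distance Estimates at Regular Points}\label{s.regular}

We now prove Theorems \ref{t.position} and \ref{t.rate}. We need the following facts from the classical theory \cite{C98,FGS}.
\begin{enumerate}[label=(\roman*)]
\item $w_0\in C^{1,1}_{\rm loc}(U)$, $\Delta w_0=f\one_{\Omega_0}$, and $|\Gamma_0|=0$.
\item A point of $\Gamma_0$ at which $\Lambda_0$ has positive upper density is regular. Near a regular point, $\Gamma_0$ is a $C^{1,\gamma}$ graph separating $\Lambda_0$ from $\Omega_0$, for some $\gamma\in(0,\alpha]$, $\gamma<1$.
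\item Near a regular point, $w_0$ is $C^{2,\gamma}$ in $\overline{\Omega_0}$. This follows from (ii) and \cite[Corollary 8.36]{GT}, applied to the derivatives of $w_0$.
\end{enumerate}
If $\varphi_0$ is smooth, then so is the regular part of $\Gamma_0$ \cite{KN}, and any $\gamma<1$ will do. If every point of $\Gamma_0$ is regular, these estimates are uniform by compactness, and $w_0\ge cd^2$ in $\Omega_0$.

\subsection{The transition layer}
Assume \eqref{regime}. Fix a regular point of $\Gamma_0$ and choose coordinates in which it is the origin and the normal pointing into $\Omega_0$ is $e_n$. Then
\[
\Omega_0\cap B_{4r_0}=\{t>0\},\qquad t=t(x):=x_n-g(x'),
\]
where $g(0)=0$ and $|\nabla g|\le\kappa$. Here $\kappa=\kappa(n,\gamma)>0$ is chosen below and $r_0$ is small. Put $a:=f(0)$ and $Q(t):=\frac a2t_+^2$. By (iii),
\begin{equation}\label{w0exp}
\partial_{nn}w_0=\big(a+O(|x|^\gamma)\big)\one_{\{t>0\}},\qquad w_0=Q(t)\big(1+O(|x|^\gamma)\big).
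\end{equation}

Let $\delta:=a^{-1}(2\int_0^aF)^{1/2}$. By Lemma \ref{l.corrector}, $|\delta-\delta_\e(0)|\le C\e$, and in particular $\delta\asymp\rr$. The one-dimensional profile $P$ is the solution of
\[
P''=a-\beta(-P),\qquad P(\delta)=0,\qquad P'(\delta)=a\delta .
\]
Since $P''\le a$, with equality where $P\ge0$,
\begin{equation}\label{parabola}
P(t)\le\tfrac a2(t^2-\delta^2),\qquad\text{with equality for }t\ge\delta .
\end{equation}
Because $\int_0^{F(a)}(a-\beta)=\int_0^aF$, our choice of $\delta$ gives the first integral
\[
\tfrac12(P')^2=\int_{-F(a)}^P\big(a-\beta(-y)\big)\,dy .
\]
Thus $q:=P+F(a)$ is positive and increasing. For $t\le\delta$, convexity of $\beta$ gives $a-\beta(-P)\ge aq/F(a)$, and so $q'\ge cq/\rr$. Hence $q\le C\rr^2e^{ct/\rr}$ for $t\le\delta$. As $P''$ is nonnegative and nondecreasing, we also get $P''\le Ce^{ct/\rr}$. Note that $|P-Q|\le C\rr^2$ on $\R$.

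It follows that $\varpi:=P'''/a$ is a probability measure on $(-\infty,\delta]$ with $\int|\xi|^j\,d\varpi\le C_j\rr^j$ for all $j\ge0$, and that
\begin{equation}\label{varpi}
P(t)=\int Q(t-\xi)\,d\varpi(\xi)-F(a),\qquad \beta(-P(t))=a\,\varpi([t,\infty)).
\end{equation}
Comparing with \eqref{parabola} for $t\ge\delta$, we see that $\varpi$ has mean zero.

\begin{proposition}\label{p.layer}
Let $\langle x\rangle:=|x|+\rr$. Then
\[
\big|W-w_0-P(t)+Q(t)\big|\le C\rr^2\langle x\rangle^\gamma\qquad\text{in }B_{r_0}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an approximate solution.} We average translates of $u_0$ against $\varpi$. Let $\bar\xi:=\max\{\xi,-2r_0\}$ and, for $x\in\overline{B_{r_0}}$,
\[
\Phi(x):=\int u_0(x-\bar\xi e_n)\,d\varpi(\xi)-\varphi_0(x)-F(a)-\tfrac12\partial_{nn}\varphi_0(0)\int\xi^2\,d\varpi .
\]
Expand $w_0(x-\bar\xi e_n)$, $Q(t-\bar\xi)$ and $\varphi_0(x-\bar\xi e_n)$ to first order in $\bar\xi$, with integral remainder. The linear terms contribute $O(\rr^3)$, because $\varpi$ has mean zero and exponential tails. By \eqref{w0exp}, the remainders for $w_0$ and $Q$ differ by $O(\xi^2(|x|+|\xi|)^\gamma)$. The remainder for $\varphi_0$ differs from $\frac12\bar\xi^2\partial_{nn}\varphi_0(0)$ by the same amount. Replacing $\bar\xi$ by $\xi$ in the resulting integrals costs $O(\rr^3)$. So \eqref{varpi} gives
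\begin{equation}\label{Phivalue}
\Phi=w_0+P(t)-Q(t)+O(\rr^2\langle x\rangle^\gamma).
\end{equation}
Next, $-\Delta u_0=f\one_{\{t\le0\}}$ and $|t|<2r_0$. Since $|\xi|\le C\langle x\rangle$ for $t\le\xi\le\delta$,
\begin{equation}\label{Phieq}
f-\Delta\Phi=\int_{\{\xi\ge t\}}f(x-\xi e_n)\,d\varpi(\xi)=\beta(-P(t))\big(1+O(\langle x\rangle^\gamma)\big).
\end{equation}
The last error is at most $1/2$ if $r_0$ is small. By \eqref{w0exp}, \eqref{Phivalue} and \eqref{Phieq}, we can fix $K$ so that
\begin{itemize}
\item for $t\ge K\rr$, we have $\Phi\ge0$ and $\Delta\Phi=f$;
\item for $t\le K\rr$, we have $|\Phi-P(t)|\le C\rr^2\langle x\rangle^\gamma$;
\item for $t\le-K\rr$, we have $\beta(-P(t))\ge a/2$.
\end{itemize}

\emph{Step 2: a barrier.} In the cone $\{y_n\ge-\kappa|y|\}$, the function $\zeta:=y_n+2\kappa|y|$ is comparable to $|y|$. For small $\kappa$,
\[
\Delta\zeta^\gamma\le\gamma\zeta^{\gamma-2}\big(2\kappa(1+2\kappa)(n-1)-(1-\gamma)(1-2\kappa)^2\big)\le0 .
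\]
Extend $\zeta^\gamma$ from the part of the cone where $|y|\ge1/2$ to a smooth function $b$ on $\R^n$ with $b\asymp(1+|y|)^\gamma$ and $|\Delta b|\le C$. Define
\[
H(x):=A\rr^{2+\gamma}\Big(b\big(x/\rr+(K+1)e_n\big)+A'\Big).
\]
If $t\ge-K\rr$, the argument $y$ of $b$ satisfies $y_n\ge1-\kappa|y'|$, so $\Delta H\le0$. Elsewhere $\Delta H\le CA\rr^\gamma\le CA\rr^\gamma\beta(-P(t))$. Thus, for $t\le K\rr$,
\[
f-\Delta(\Phi+H)\ge(1-\theta)\beta(-P),\qquad f-\Delta(\Phi-H)\le(1+\theta)\beta(-P),
\]
where $\theta:=C\langle x\rangle^\gamma+CA\rr^\gamma$, which is at most $1$ for small $\e$.

Choose first $A'$ and then $A$ so large that $H\ge4\theta\rr^2+|\Phi-P(t)|$ for $t\le K\rr$. By \eqref{trade}, $\Phi+H$ is a supersolution and $\Phi-H$ is a subsolution of the equation in \eqref{effective} in this region. The same is true for $t\ge K\rr$, where $\Phi\ge0$, $\Delta\Phi=f$ and $\Delta H\le0$.

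By \eqref{Wbounds} and \eqref{Phivalue}, $|W-\Phi|\le C\rr^2$. For large $A$ this is at most $H$ on $\partial B_{r_0}$. Comparison gives $|W-\Phi|\le H$ in $B_{r_0}$, and \eqref{Phivalue} finishes the proof.
\end{proof}

\subsection{The position of the bulk free boundary}

\begin{proof}[Proof of Theorem \ref{t.position}]
By \eqref{basicsets}, all peaks in $\Lambda_0$ are contact points, and $d\le C\rr$ on $\Lambda_\e$. If \eqref{regime} fails, then $\delta_\e\le C\e$ and this already proves \eqref{inclusions}.

Otherwise, it remains to consider points $x$ with $0<d(x)\le C\rr$. Use the coordinates above at a nearest point of $\Gamma_0$, so that $x=de_n$ and $t(x)=d$. Theorem \ref{t.effective}, Proposition \ref{p.layer}, \eqref{w0exp} and \eqref{deltabounds} give
\[
v(x)=P(d)+O(\rr\ee),\qquad \delta=\delta_\e(x)+O(\ee).
\]
If $x\in\Lambda_\e$, then $v(x)\le C\e^2$, and \eqref{parabola} yields $d\le\delta+C\ee$. If instead $d\le\delta-A\ee$, then \eqref{parabola} yields $v(x)\le-(cA-C)\rr\ee$. For large $A$, \eqref{osc} and Lemma \ref{l.local}(c) show that $x\in\Lambda_\e$ whenever $x$ is a peak. This proves \eqref{inclusions}.

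Each period cell contains a peak. Using \eqref{deltabounds} and $\rr\e^\gamma\le\ee$, we get
\[
\{d\le\delta_\e-C\ee\}\subset\hat\Lambda_\e\subset\{d\le\delta_\e+C\ee\}.
\]
A step of length $A\ee$ in the direction $e_n$ of a local chart increases $d$ by at least $A\ee/2$. It changes $\delta_\e$ by at most $C\rr(A\ee)^\gamma\le CA^\gamma\ee$. So, for large $A$, the segment of length $2A\ee$ in this direction centered at any point of $\{|d-\delta_\e|\le C\ee\}$ meets both $\hat\Gamma_\e$ and $\{d=\delta_\e\}$. This gives the first distance estimate. It also shows that $\max_{\Lambda_\e}d_+=\max_{\Gamma_0}\delta_\e+O(\ee)$. The second estimate follows, since every point of $\Lambda_0$ is within $C\e$ of $\Pi_\e\cap\Lambda_0$.
\end{proof}

\subsection{The exact rate}

\begin{proof}[Proof of Theorem \ref{t.rate}]
For $p\le2$ we have $\rr\ge c\e$, so the upper bound follows from Theorem \ref{t.position}.

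\emph{Step 1: the lower bound for $p<2$.} By \eqref{basic}, $\Lambda_\e\subset\{\psi_\e\ge-\rr^2\}$, and $\rr^2/\e^p\to0$. Hence each period cell contains a ball of radius $c\e$ that misses $\Lambda_\e$, and $d_H(\Lambda_0,\Lambda_\e)\ge c\e$. Theorem \ref{t.position} gives $d_H(\Lambda_0,\Lambda_\e)\ge c\rr-C\e$. Together these give $d_H(\Lambda_0,\Lambda_\e)\ge c\rr$.

From now on let $p\ge2$, $\vartheta:=\e^{p-2}$ and $z:=u_\e-\varphi_\e\ge0$. Then
\[
\Delta z=f_\e\one_{\{z>0\}},\qquad f_\e:=f-\vartheta\,(\Delta\psi)(\cdot/\e),\qquad |z-w_0|\le\vartheta\e^2 .
\]
By (F1), $\sqrt z$ is Lipschitz near $\Lambda_0$, uniformly in $\e$.

\emph{Step 2: the upper bound for $p>2$.} Fix $A$ with $|f_\e-f|\le A\lambda\vartheta$. Since $\Gamma_0$ is $C^{1,\gamma}$, the boundary gradient estimate at scale $\e$ has the following consequence. If $q$ is subharmonic, $q\le0$ on $\Lambda_0$, and $q\le C\vartheta\e^2$ in $\{d\le\e\}$, then $q\le C\vartheta\e\,d$ in $\{0\le d\le\e\}$.

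By (F4) this applies to $q:=((1+A\vartheta)w_0-z)_+$. At a point of $\Lambda_\e\setminus\Lambda_0$ we have $d\le C\rr\le\e$, and so $cd^2\le w_0\le q\le C\vartheta\e d$. Thus $\Lambda_\e\subset\{d\le C\vartheta\e\}$.

For the other inclusion, let $m:=\max_{\Lambda_0}z\le\vartheta\e^2$ be attained at $x$, and let $q:=(z-(1-A\vartheta)w_0)_+$. By (F4), $\Delta q\ge\frac\lambda2\one_{\Lambda_0\cap\{z>0\}}$. Applying the boundary estimate to $q-m$ gives $q\le m+C\vartheta\e d_+$ in $\{d\le\e\}$. If $m>0$, then $z>0$ in $B_r(x)$ for $r:=c\sqrt m$. Since $|\Lambda_0\cap B_{r/2}(x)|\ge cr^n$, Green's formula yields
\[
m+cr^2\le\sup_{B_r(x)}q\le m+C\vartheta\e r .
\]
Hence $\sqrt m\le C\vartheta\e$, and (F3) shows that $z=0$ in $\{d\le-C\vartheta\e\}$. We have proved that
\[
\{d\le-C\e^{p-1}\}\subset\Lambda_\e\subset\{d\le C\e^{p-1}\},
\]
which gives both upper bounds.

\emph{Step 3: the lower bound for $p\ge2$.} Suppose that along a sequence we have $d_H(\Lambda_0,\Lambda_\e)<\tau$, where $\tau=o(\e^{p-1})$. Choose a unit vector $e$ that is not parallel to any nonzero integer vector. Let $x_0$ maximize $x\cdot e$ over $\Lambda_0$, so that $e$ is the normal to $\Gamma_0$ at $x_0$. Put
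\[
Z_\e(y):=\e^{-p}(w_0-z)(x_0+\e y),\qquad |Z_\e|\le1 .
\]
Where $d>\tau$, we have $\Delta Z_\e=(\Delta\psi)(x_0/\e+y)$. A point with $d\le2\tau$ is within $3\tau$ of a zero of $w_0$ and of a zero of $z$. At such points (F1) gives
\[
|Z_\e|\le C\tau^2\e^{-p}\to0,\qquad |\nabla Z_\e|\le C\tau\e^{1-p}\to0 .
\]
Multiply a test function by the cutoff $\min\{1,(d/\tau-1)_+\}$, whose gradient is bounded in $L^1_{\rm loc}$ in the variable $y$. Passing to a weak-$*$ limit along a subsequence, we obtain a bounded function $Z$ and a point $y_0$ with
\[
\Delta Z=(\Delta\psi)(y_0+y)\one_{\{y\cdot e>0\}}\ \text{ in }\R^n,\qquad Z=0\ \text{ in }\{y\cdot e<0\}.
\]

Pick $k\in\Z^n\setminus\{0\}$ with $\hat\psi(k)\ne0$, and let $k'$ be its projection on $e^\perp$. This projection is injective on $\Z^n$, so $k'\ne0$. Average $Z(y'+te)e^{-2\pi ik'\cdot y'}$ over $y'\in e^\perp$ against smooth cutoffs of growing width. A weak-$*$ limit is a bounded function $\zeta(t)$ that vanishes for $t<0$ and solves
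\[
\zeta''-4\pi^2|k'|^2\zeta=c_0\,e^{2\pi i(k\cdot e)t}\one_{\{t>0\}},\qquad c_0:=-4\pi^2|k|^2\hat\psi(k)e^{2\pi ik\cdot y_0}\ne0 .
\]
Integrating against $e^{-2\pi|k'|t}$ gives $0=c_0/(2\pi|k'|-2\pi i\,k\cdot e)$, a contradiction.
\end{proof}

\section{Distance Estimates at Singular Points}\label{s.singular}

In this section $\Gamma_0$ is arbitrary. The difficulty is to show that $u_\e$ touches its obstacle near the thin parts of $\Lambda_0$. The transition layer at a single regular point pulls the membrane down by $c\rr^2$, and we propagate this to the singular points by a Hopf-type argument.

Fix $0<\sigma<\min_{\partial U}w_0$ and let $D:=\{w_0<\sigma\}\Subset U$.

\begin{lemma}\label{l.drop}
If $\partial U$ is connected and \eqref{regime} holds, then $w_0-w_\e\ge c\rr^2$ and $w_0-v\ge c\rr^2$ on $\partial D$.
\end{lemma}

\begin{proof}
We have $-\Delta u_0=f\one_{\Lambda_0}$, $u_0\not\equiv0$ and $|\Gamma_0|=0$. Hence $\Lambda_0$ has nonempty interior. A ball in $\Lambda_0$ that touches $\Gamma_0$ does so at a regular point. In the coordinates of Proposition \ref{p.layer} at this point, take $x_1:=r_1e_n$ with $r_1$ small and fixed. By Theorem \ref{t.effective} and \eqref{parabola},
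\[
(w_0-w_\e)(x_1)\ge\tfrac a2\delta^2-C\rr^2(r_1+\rr)^\gamma-C\e\rr\ge c\rr^2 .
\]
Since $w_0$ is subharmonic, every component of $\Omega_0$ reaches $\partial U$. Since $\Omega_0$ contains a collar of $\partial U$, it is connected. The function $w_0-w_\e$ is nonnegative, and it is harmonic in $\{w_0>\rr^2\}$. Harnack's inequality gives the first bound, and Lemma \ref{l.average} gives the second.
\end{proof}

When $f$ is Lipschitz, we use the functions
\[
S_\tau:=\sqrt{|\nabla w_0|^2+\tau^2}-\tau+Lw_0,\qquad \tau\ge0,\quad L:=1+\lambda^{-1}\|\nabla f\|_\infty .
\]
In $D$ they are uniformly Lipschitz and satisfy $0\le S_\tau\le C\sqrt{w_0}$. For $\tau>0$, direct differentiation in $\Omega_0$ gives
\[
\Delta S_\tau\ge\frac{\tau^2|D^2w_0|^2}{(|\nabla w_0|^2+\tau^2)^{3/2}}-|\nabla f|+Lf .
\]
Now $|D^2w_0|^2\ge\lambda^2/n$ in $\Omega_0$, and $\{S_\tau>0\}=\Omega_0$. By (F4),
\begin{equation}\label{Stau}
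\Delta S_\tau\ge\frac c\tau\,\one_{\{0<w_0\le\tau^2\}}\qquad\text{in }D .
\end{equation}
Letting $\tau\to0$, we see that $S_0=|\nabla w_0|+Lw_0$ is subharmonic in $D$.

\begin{proposition}\label{p.reach}
Let $\partial U$ be connected and let $w_0(x)\le\e^2$.
\begin{enumerate}[label=(\alph*)]
\item $\dist(x,\Lambda_\e)\le C(\rr+\e/\rr)$.
\item If $f$ is Lipschitz, then $\dist(x,\Lambda_\e)\le C(\rr+\e^2/\rr^2)$.
\item If $f$ is Lipschitz and $\rr\ge C_*\e^{3/4}$ with $C_*$ large, then $\dist(x,\Lambda_\e)\le\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\Lambda_\e$ is nonempty by \eqref{basicsets}. So we may assume \eqref{regime}, since otherwise (a) and (b) are trivial.

\emph{Parts (a) and (b).} Put $(S,j):=(w_0,2)$ in case (a) and $(S,j):=(S_0,1)$ in case (b). Then $S$ is nonnegative, bounded and subharmonic in $D$, and $S\le C\rr^j$ in $\{w_0\le\rr^2\}$. By (F3) and (F2),
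\begin{equation}\label{Smean}
\fint_{B_r(y)}S\ge cr^j\qquad\text{if }y\in\Omega_0\text{ and }B_r(y)\subset D .
\end{equation}
Let $h:=w_0-w_\e\ge0$. Lemma \ref{l.drop} and the maximum principle in $\{\rr^2<w_0<\sigma\}$ give
\[
h\ge c\rr^2(S-C\rr^j)\qquad\text{in }D .
\]

Let $R:=\min\{\dist(x,\Lambda_\e),R_0\}$, where $R_0$ is a small constant. Suppose that $R\ge A\rr$ with $A$ large, and take a peak $y$ within $\ell/2$ of $x$. Then $B_{R/2}(y)\subset D\setminus\Lambda_\e$, so $h$ is superharmonic in this ball. Also $w_\e(y)>0$, and hence $y\in\Omega_0$. Therefore
\[
C\e^2\ge w_0(y)\ge h(y)\ge\fint_{B_{R/2}(y)}h\ge c\rr^2R^j .
\]
In all cases $R\le C(\rr+(\e/\rr)^{2/j})$. Since $U$ is bounded, $\dist(x,\Lambda_\e)\le CR$.

\emph{Part (c).} We claim that, for any fixed $M\ge1$, suitable $M'$ and large $C_*$,
\begin{equation}\label{claim}
k:=w_0-v\ \ge\ \underline k:=M\e^2+\e^{3/2}S_\tau\quad\text{in }D,\qquad \tau:=M'\e .
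\end{equation}
This suffices. Indeed $w_0\le C\e^2$ in $B_{8\ell}(x)$, so for large $M$ we get $v\le-C_1\e^2$ there, and Lemma \ref{l.local}(c) applies.

By Lemma \ref{l.drop}, \eqref{claim} holds on $\partial D$. Suppose that $\underline k-k$ has a positive maximum over $\overline D$, and let $x_1\in D$ be any point where it is attained. By \eqref{Stau},
\begin{equation}\label{subh}
\Delta(\underline k-k)\ge\frac{c\sqrt\e}{M'}\one_{\{0<w_0\le\tau^2\}}+f\one_{\Lambda_0}-N .
\end{equation}
We show that the right side is nonnegative near $x_1$. The strong maximum principle then makes the set of maximum points open and closed in $D$, which contradicts the inequality on $\partial D$.

We may assume that $N\not\equiv0$ in $B_\ell(x_1)$, and hence that $B_{20\ell}(x_1)\subset D$. The oscillation of $\underline k$ in this ball is at most $C\e^2$, so $k\ge k(x_1)-C\e^2$ there. Since $|\Delta k|\le\lambda^{-1}$, (F1) gives
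\[
k\le k(x_1)+C\e^2\le\underline k+C\e^2\qquad\text{in }B_{10\ell}(x_1).
\]
Using $\e^{3/2}S_\tau\le C\e\sqrt{w_0}\le\frac12w_0+C\e^2$, we obtain
\begin{equation}\label{vlower}
v\ge\tfrac12w_0-(M+C)\e^2\qquad\text{in }B_{10\ell}(x_1),
\end{equation}
with $C$ independent of $M$ and $M'$.

Let $y\in B_\ell(x_1)$ with $N(y)>0$. There is a point of $\Lambda_\e$ within $\ell$ of $y$. At that point $v\le C\e^2$, so $w_0\le(2M+C)\e^2$ by \eqref{vlower}. Thus we can fix $M'=M'(M)$ so that $w_0(y)\le\tau^2$.

Next let $s:=c_1\sqrt\e$. By \eqref{Fbounds}, $E(s)\ge\frac\lambda2c_1C_*^2\e^2$. For $C_*$ large in terms of $c_1$ and $M$, \eqref{vlower} allows us to apply Lemma \ref{l.local}(a) at $y$ with $\eta=C_1\e^2$. This gives $N(y)\le Cc_1\sqrt\e$. If $c_1$ was chosen small in terms of $M'$, the right side of \eqref{subh} is nonnegative at $y$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.singular}]
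If $\rr<C_*\e^{3/4}$, then $\rr\le C\e^2/\rr^2$. So for either choice of $\sss$ we have $\rr\le C\sss$, and Proposition \ref{p.reach} says that $\{w_0\le\e^2\}$ lies within $C\sss$ of $\Lambda_\e$. Together with $\Lambda_\e\subset\{w_0\le\rr^2\}$, this proves \eqref{twosided} for $\Lambda_\e$. It then holds for $\tilde\Lambda_\e$, since $d_H(\Lambda_\e,\tilde\Lambda_\e)\le C\rr$.

For the free boundaries we use two observations, as in \cite[Section 4]{AF}.

First, a cube of the lattice defining $\tilde\Lambda_\e$ that misses $\Lambda_\e$ cannot be contained in $\Lambda_0$. Otherwise $\Delta w_\e\ge\lambda$ and $-\rr^2\le w_\e\le0$ in a ball of radius $2(2n/\lambda)^{1/2}\rr$, which is impossible. So every point of $\tilde\Gamma_\e$ is within $C\rr$ of $\Omega_0$. It is also within $\omega(\rr)+C\rr$ of $\Lambda_0$, and hence within $\omega(\rr)+C\rr$ of $\Gamma_0$.

Second, $w_0\le C\rr^2$ on $\tilde\Lambda_\e$. By (F3), every point of $\overline{\Omega_0}$ is within $C\rr$ of the complement of $\tilde\Lambda_\e$. Since $\Gamma_0$ lies within $C\sss$ of $\tilde\Lambda_\e$, it lies within $C\sss$ of $\tilde\Gamma_\e$. This proves the upper bound. For the lower bound we may assume $\omega(\e)>C\sss$. Then some point of $\Lambda_\e\cap\Omega_0$ is at distance at least $\omega(\e)-C\sss$ from $\Gamma_0$, and by the second observation it is within $C\rr$ of $\tilde\Gamma_\e$.

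Finally let $f$ be Lipschitz. Integrating \eqref{Stau} against a fixed cutoff gives
\[
|\{0<w_0\le C\rr^2\}|\le C\rr .
\]
This bounds $|\tilde\Lambda_\e\setminus\Lambda_0|$. By the first observation, $\Lambda_0\setminus\tilde\Lambda_\e$ is covered by lattice cubes that meet $\Gamma_0$. By (F3) and the Lipschitz bound for $\sqrt{w_0}$, the double of each such cube contains a ball of radius $c\rr$ lying in $\{0<w_0\le C\rr^2\}$. The total volume of these cubes is therefore at most $C\rr$.
\end{proof}

\subsection{Counterexamples}
We first explain how to prescribe $w_0$ near a singular point. Fix a point $x_*$ and write $x-x_*=(x_1,x')$. Let $B$ be the closed unit ball centered at $x_*-3e_1$, and let $J$ be the segment from $x_*-2e_1$ to $x_*$. Let $w_*$ be smooth near $x_*$, with $w_*(x_*)=0$, $w_*>0$ elsewhere, and $\Delta w_*>0$.

Choose a function $\tilde w$ on a neighborhood of $B\cup J$ with the following properties. Near $B$ it is the radial $C^{1,1}$ solution of $\Delta\tilde w=\one_{B^c}$ that vanishes on $B$. Near $x_*$ it equals $w_*$. Along the rest of $J$ it is smooth and positive. Set
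\[
w_0:=\tilde w+A\zeta(x_1)|x'|^2,
\]
where $\zeta\ge0$ is a cutoff supported in $(-2,0)$ that equals $1$ on the part of $J\setminus B$ where $\Delta\tilde w\le0$. For large $A$ we have $\Delta w_0>0$ on $J\setminus B$.

Let $U$ be any sufficiently thin smooth neighborhood of $B\cup J$ with connected boundary. Then $\Delta w_0=f\one_{B^c}$ with $f$ smooth and positive, and $\lambda$ does not depend on how thin $U$ is. Solve $-\Delta u_0=\one_B$ in $U$ with $u_0=0$ on $\partial U$, and put $\varphi_0:=u_0-w_0$. This is a smooth admissible obstacle, $u_0$ is the corresponding solution, and $\Lambda_0=B\cup\{x_*\}$.

\begin{proof}[Proof of Theorem \ref{t.dichotomy}]
Lemma \ref{l.capacity} shows that (a) and (b) are equivalent. By Theorem \ref{t.singular}, (b) implies (c).

Suppose that (b) fails. By Lemma \ref{l.capacity}, $\rr^2\le C\min\{\e^2,\e^p\}$. Take $x_*\in q^{-1}\Z^n$, for some $q\in\mathbb N$, with $\psi(x_*)<0$, and let $w_*:=|x-x_*|^2$. Along the sequence $\e=1/(1+jq)$, $j\in\mathbb N$, we have $x_*/\e\equiv x_*$ modulo $\Z^n$. Hence $\psi_\e\le-c\e^p$ in $B_{c\e}(x_*)$. It follows that
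\[
w_0-\psi_\e\ge c\min\{\e^2,\e^p\}\ge c_2\rr^2\qquad\text{in }U\cap B_{r_1}(x_*),
\]
where $c_2,r_1>0$ do not depend on how thin $U$ is.

The function $w_0-w_\e$ is subharmonic in $U\setminus B$, is at most $\rr^2$, and vanishes on $\partial U$. So it is at most $\rr^2$ times the harmonic measure of $\partial B$ in $U\setminus B$. If the tube around $J$ is thin enough, this harmonic measure is less than $c_2$ in $U\cap B_{r_1}(x_*)$. Then $w_\e>\psi_\e$ there, so $\dist(x_*,\Lambda_\e)\ge r_1$ along the sequence. Since $x_*\in\Gamma_0$, (c) fails.

Finally suppose that (b) holds and let $\theta(\e)\to0$. Put $\theta^*:=\theta+(\rr+\e/\rr)^{1/2}$, with $\rr$ computed for $\lambda=1$, so that $\theta^*(\e)\to0$. Choose a smooth function $\phi$, vanishing to infinite order at $0$ and positive elsewhere, such that $\phi(\theta^*(\e))\le\e^2$ for all small $\e$. With $w_*:=|x'|^2+\phi(x_1)$ we have $\omega(\e)\ge\theta^*(\e)$. The lower bound in \eqref{twosided} gives $d_H(\Gamma_0,\tilde\Gamma_\e)\ge\theta(\e)$ for small $\e$.
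\end{proof}

\subsection{Generic obstacles}
We end by showing that the modulus in Theorem \ref{t.singular} is typically bounded by a power, in every dimension.

\begin{proposition}\label{p.generic}
Let $f$ be Lipschitz, and let $\omega_t$ be the modulus for the obstacle $\varphi_0+t$. For almost every $t$ near $0$ and every $\theta<2/(n+1)$, we have $\omega_t(r)=O(r^\theta)$ as $r\to0$.
\end{proposition}

\begin{proof}
Let $w^t$ and $\Lambda^t$ be the height function and contact set for $\varphi_0+t$. The sets $\Lambda^t$ increase with $t$, and all constants below are uniform for $t$ near $0$.

For small $s>0$, the function $g:=w^t-w^{t+s}$ is nonnegative, equals $s$ on $\partial U$, and is harmonic off $\Lambda^{t+s}$. The maximum principle gives $g\ge cs\,w^{t+s}$, so $g\ge cs$ on $\{w^{t+s}=\sigma\}$. A second application gives $g\ge csS_0$ in $\{w^{t+s}<\sigma\}$, where $S_0$ is built from $w^{t+s}$.

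Let $r\le R$ be small. Suppose that $w^t(x)\le r^2$ and that $B_R(x)$ misses $\Lambda^{t+s}$. By the mean value property and \eqref{Smean}, $r^2\ge g(x)\ge csR$. Hence $B_R(x)$ meets $\Lambda^{t+Cr^2/R}$.

Cover $U$ by $CR^{-n}$ cubes of diameter $R$. If $\omega_t(r)>3R$, we have just shown that one of these cubes is first reached by the contact set at a time in $[t,t+Cr^2/R]$. The set of such $t$ therefore has measure at most $Cr^2R^{-n-1}$. Take $r=2^{-j}$ and $R=r^\theta$, and apply the Borel--Cantelli lemma.
\end{proof}

\end{document}
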